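\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\sts}{s\times s}
\newcommand{\mtm}{m\times m}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\Ima}{Im}

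\begin{document}

\title[Realizations around a matrix centre: a short proof]
{Realizations of non-commutative rational functions around a matrix
centre: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porat and Vinnikov proved that a non-commutative rational function has a
unique minimal Fornasini--Marchesini realization centred at any matrix
point of its domain, and that this realization computes the function on
its whole domain and on every stably finite algebra. We give a short
self-contained proof of this theorem over an arbitrary field. It uses no
power series, no change of centre and no structure theory of the free
skew field. Uniqueness and all the evaluation statements come from one
lemma on linear pencils, proved by evaluating at $2\times2$ block
triangular matrices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Non-commutative (nc) rational functions are the elements of the free skew
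field \cite{Am,Co}. Each of them is given by many rational expressions,
with different domains, and there is no reduced fraction to single out.
For functions regular at $\ul0$, a substitute comes from automata and
system theory: the minimal state space realization \cite{BR,BGM}. It is
essentially unique, and it computes the function wherever some expression
does, both on matrices and on stably finite algebras \cite{HMS}.

A function such as $(x_1x_2-x_2x_1)^{-1}$ is regular at no scalar point.
To reach all functions, Porat and Vinnikov \cite{PV1} introduced
\textbf{nc Fornasini--Marchesini realizations} centred at a tuple of
matrices $\ul Y\in(\KK^{\sts})^d$:
\begin{equation}\label{eq:FM}
\cR(\ul X)=D+C\Big(I_L-\sum_{k=1}^d\bA_k(X_k-Y_k)\Big)^{-1}
\sum_{k=1}^d\bB_k(X_k-Y_k).
\end{equation}
Here $\bA_k:\KK^{\sts}\to\KK^{L\times L}$ and
$\bB_k:\KK^{\sts}\to\KK^{L\times s}$ are linear maps,
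$C\in\KK^{s\times L}$ and $D\in\KK^{\sts}$. The formula extends to
$sm\times sm$ matrices and to $\sts$ matrices over an algebra $\cA$, with
domains $DOM_{sm}(\cR)$ and $DOM^{\cA}(\cR)$; full definitions are given
in Sections \ref{sec:prelim} and \ref{sec:expr}. Their main result is the
following.

\begin{introthm}[{\cite[Theorems 2.16 and 3.3, Corollary 2.18]{PV1}}]
\label{thm:main}
Let $\fR$ be a nc rational function of $x_1,\ldots,x_d$ over a field
$\KK$, and let $\ul Y\in dom_s(\fR)$. There is a controllable and
observable nc Fornasini--Marchesini realization $\cR$, centred at
$\ul Y$, with the following properties.
\begin{enumerate}
\item[1.] If $m\in\NN$ and $\ul X\in dom_{sm}(\fR)$, then
$\ul X\in DOM_{sm}(\cR)$ and $\cR(\ul X)=\fR(\ul X)$.
\item[2.] If $n\in\NN$ and $\ul X\in dom_n(\fR)$, then
$I_s\otimes\ul X\in DOM_{sn}(\cR)$ and
$\cR(I_s\otimes\ul X)=I_s\otimes\fR(\ul X)$.
\item[3.] If $\cA$ is a unital stably finite $\KK$-algebra, $R\in\fR$ and
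$\ul\fa\in dom^{\cA}(R)$, then $I_s\otimes\ul\fa\in DOM^{\cA}(\cR)$ and
$\cR^{\cA}(I_s\otimes\ul\fa)=I_s\otimes R^{\cA}(\ul\fa)$.
\item[4.] Let $\cR'$ be a nc Fornasini--Marchesini realization, centred
at $\ul Y$, of $\fR$ or just of one expression $R\in\fR$. Then $\cR'$ is
minimal if and only if it is controllable and observable, if and only if
it is similar to $\cR$. In that case the similarity is unique, and parts
1--3 hold for $\cR'$.
\end{enumerate}
\end{introthm}

The difficulty is that $\cR$ is built from an expression regular at
$\ul Y$, while a given point of the domain may be reached only by an
expression that is singular at $\ul Y$. The proof in \cite{PV1} overcomes
this by moving centres. It first compares realizations with a common
centre, using the uniqueness of Taylor--Taylor coefficients \cite{KVV14}
and a Kalman decomposition that is followed through all stably finite
algebras. It then shows that minimality survives the amplification and
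the translation of a centre, and transports two minimal realizations to a
common point.

We keep the centre fixed, and compare $\cR$ directly with a linearization
of the other expression, which need be neither minimal nor defined at
$\ul Y$. The difference of the two is a linear system whose output
vanishes. The solutions of this system, at all matrix points where both
expressions are defined, span one finite-dimensional space. A single
block triangular evaluation shows that this space yields a
\emph{square} subpencil (Lemma \ref{lem:key}). Observability makes the
subpencil embed in the pencil of the linearization, and controllability
makes it map onto the pencil of $\cR$. Invertibility therefore passes from
the former pencil to the latter over any stably finite algebra. The same
subspace gives minimality, and when two minimal realizations are compared
it is the graph of their similarity. Nothing beyond linear algebra is
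assumed.

The closest earlier result to our comparison (Theorem \ref{thm:compare})
is due to Cohn and Reutenauer \cite{CR94}, \cite[Theorem 1.4]{CR99}: after
constant row and column operations, any linear representation of an
element of the free skew field is block triangular, with a minimal
representation as its middle block. Lemma \ref{lem:key} is the analogue of
the case where the element is zero. Their theorem rests on the theory of
full matrices, and its notion of minimality involves no centre. Mai,
Speicher and Yin \cite[Theorem 5.12]{MSY} also use full matrices to
evaluate linear representations on stably finite algebras. A different
realization theory around a matrix point, in characteristic zero, was
developed by Vol\v{c}i\v{c} \cite{V18}, and operator versions of
\eqref{eq:FM} over $\mathbb C$ appear in \cite{AMS,KMT}. The reverse of
the domain inclusion in part 1 is proved in \cite{PV2}; it is not part of
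Theorem \ref{thm:main} and is not treated here.

Several ingredients below are borrowed. The linearization formulas are
standard \cite{CR99,HMS}, \cite[Subsection 2.3]{V21}, as are the reduction
to a controllable and observable realization and the description of a
similarity by its graph. Treating matrix entries as free variables is
Cohn's matrix reduction, used in this context in \cite{V18}. Block
triangular evaluation is the basic device of nc difference-differential
calculus \cite{KVV12,KVV14}. Pairs of subspaces such as those in Lemma
\ref{lem:key} are familiar from the theory of nc rank and Wong sequences
\cite{FR,IQS}. The contribution of this paper is the direct proof of that
lemma and the derivation of all of Theorem \ref{thm:main} from it.

\smallskip
\textbf{Outline.} Section \ref{sec:prelim} fixes the terminology. Section
\ref{sec:expr} constructs realizations of expressions and proves the
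comparison theorem. Section \ref{sec:fun} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notations.} The field $\KK$ is arbitrary, and all algebras are
unital $\KK$-algebras. Tuples are underlined. We write $e_q$ for standard
basis vectors, $E_{pq}=e_pe_q^T$, and $\Ima$ for the column space. A
matrix over $\KK$ is also regarded as a matrix over any algebra. Matrices
of size zero are allowed, so a constant has a realization with $L=0$.

\subsection{Evaluations over algebras}
A \textbf{nc rational expression} $R$ is formed from scalars and the
variables $x_1,\ldots,x_d$ by sums, products and inverses. For an algebra
$\cA$, the set $dom^{\cA}(R)$ consists of the tuples $\ul\fa\in\cA^d$ at
which every inverse in $R$ exists, and $R^{\cA}(\ul\fa)$ is the resulting
value. A unital homomorphism of algebras carries domains into domains and
commutes with evaluation. This applies in particular to
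$\fa\mapsto I_s\otimes\fa$.

An algebra $\cA$ is \textbf{stably finite} if every square matrix over
$\cA$ with a one-sided inverse is invertible. The algebras $\KK^{\mtm}$
are stably finite.

\subsection{NC rational functions}
For $\cA=\KK^{n\times n}$ we write $dom_n(R)$ and $R(\ul X)$. An
expression is \textbf{non-degenerate} if $dom_n(R)\ne\emptyset$ for some
$n$. Two non-degenerate expressions are \textbf{equivalent} if they agree
at every tuple of matrices at which both are defined. A \textbf{nc
rational function} $\fR$ is an equivalence class. We put
$dom_n(\fR)=\bigcup_{R\in\fR}dom_n(R)$, and $\fR(\ul X)=R(\ul X)$ for any
$R\in\fR$ defined at $\ul X$.

\section{Realizations of NC Rational Expressions}\label{sec:expr}

Fix $s\in\NN$ and $\ul Y\in(\KK^{\sts})^d$, and put $g=ds^2$. A
\textbf{point over} $\cA$ is a tuple $\ul\fA\in(\cA^{\sts})^d$. Its
\textbf{coordinates} are the entries $z_1,\ldots,z_g\in\cA$ of the
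matrices $\fA_k-Y_k$. They range freely over $\cA^g$, and we identify the
point with its coordinates. An expression is evaluated at such a point in
the algebra $\cA^{\sts}$. A \textbf{pencil} is a formal sum
$P=P_0+\sum_{j=1}^gP_jz_j$, where the $P_j$ are matrices over $\KK$ of
equal size. Its value is the matrix
$P(\ul\fA)=P_0\otimes1+\sum_{j=1}^gP_j\otimes z_j$ over $\cA$.

\begin{definition}
A \textbf{system} $\Sigma=(P,B,C,D)$ of dimension $L$ consists of an
$L\times L$ pencil $P$, an $L\times s$ pencil $B$, and matrices
$C\in\KK^{s\times L}$, $D\in\KK^{\sts}$. Its domain $DOM^{\cA}(\Sigma)$ is
the set of points over $\cA$ at which $P$ is invertible, and its value
there is
\[
\Sigma^{\cA}(\ul\fA)=D+CP(\ul\fA)^{-1}B(\ul\fA).
\]
A \textbf{nc Fornasini--Marchesini (FM) realization} centred at $\ul Y$ is
a system with $P_0=I_L$ and $B_0=0$. In that case we write
$\Lambda=I_L-\sum_{j=1}^gA_jz_j$ in place of $P$.
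\end{definition}

This is \eqref{eq:FM} in coordinates: if $z_j$ is the $(p,q)$ entry of
$\fA_k-Y_k$, then $A_j=\bA_k(E_{pq})$ and $B_j=\bB_k(E_{pq})$.

A \textbf{matrix point of level} $m$ is a point over $\KK^{\mtm}$. In
\cite{PV1}, formula \eqref{eq:FM} is evaluated at
$\ul X\in(\KK^{sm\times sm})^d$ by applying $\bA_k$ and $\bB_k$ to the
$\sts$ blocks of $X_k-I_m\otimes Y_k$ and replacing $C,D$ by
$I_m\otimes C$, $I_m\otimes D$. This differs from our evaluation at level
$m$ only by the flips
$\KK^{\mtm}\otimes\KK^{a\times b}\to\KK^{a\times b}\otimes\KK^{\mtm}$,
which preserve products and identity matrices. We use them to identify
$(\KK^{sm\times sm})^d$ with the matrix points of level $m$, and write
$DOM_{sm}$ for the domain at that level. For an expression $R$, put
\[
\Omega(R)=\coprod_{m\ge1}dom_{sm}(R).
\]

\begin{definition}
Let $\cR=(\Lambda,B,C,D)$ be an FM realization of dimension $L$. Call a
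subspace of $\KK^L$ \textbf{invariant} if every $A_j$ maps it into itself.
\begin{enumerate}
\item[1.] $\cR$ is a \textbf{realization of} $R$ if it is defined and
equal to $R$ on $\Omega(R)$. It is a realization of $\fR$ if it is one of
every $R\in\fR$. In either case it is \textbf{minimal} if no such
realization centred at $\ul Y$ has smaller dimension.
\item[2.] $\cR$ is \textbf{controllable} if the only invariant subspace
containing every $\Ima B_j$ is $\KK^L$. It is \textbf{observable} if the
only invariant subspace of $\ker C$ is $\{0\}$.
\item[3.] A \textbf{similarity} from $\cR$ to an FM realization
$\cR'=(\Lambda',B',C',D')$ with $D'=D$ is an invertible matrix $T$ over
$\KK$ such that $TA_j=A'_jT$ and $TB_j=B'_j$ for all $j$, and $C=C'T$.
\end{enumerate}
\end{definition}

Part 2 says that the ranges of all products $A_{j_1}\cdots A_{j_\ell}B_j$
span $\KK^L$, and that the kernels of all products
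$CA_{j_1}\cdots A_{j_\ell}$ intersect trivially, as in \cite[Definition
2.7]{PV1}. A similarity preserves dimension, controllability,
observability, and the domain and values over every algebra.

\subsection{Existence}

\begin{lemma}\label{lem:lin}
For every expression $R$ there is a system $\Sigma_R$ such that:
\begin{enumerate}
\item[1.] at every point, over any algebra, at which $R$ is defined,
$\Sigma_R$ is defined and has the same value;
\item[2.] at every matrix point at which $\Sigma_R$ is defined, so is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\Sigma_R$ by induction, with $B$ constant and $D=0$. The
value of a scalar or a variable is an $\sts$ pencil, which we also denote
by $R$. Given $\Sigma_{R_i}=(P^i,B^i,C^i,0)$, use the following table.
\[
\begin{array}{c|ccc}
R&C&P&B\\[2pt] \hline
\rule{0pt}{22pt}\text{scalar or variable}&\bmat{I_s&0}&
\bmat{I_s&-R\\0&I_s}&\bmat{0\\I_s}\\[12pt]
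R_1+R_2&\bmat{C^1&C^2}&\bmat{P^1&0\\0&P^2}&\bmat{B^1\\B^2}\\[12pt]
R_1R_2&\bmat{C^1&0}&\bmat{P^1&-B^1C^2\\0&P^2}&\bmat{0\\B^2}\\[12pt]
R_1^{-1}&\bmat{0&0&-I_s}&\bmat{P^1&0&0\\0&P^1&B^1\\0&C^1&0}&
\bmat{0\\0\\I_s}
\end{array}
\]
In the first three rows, part 1 follows by inverting a block triangular
matrix. In the last row, at a point where $R_1$ is defined, the Schur
complement of $P^1$ in the lower $2\times2$ block is
$-C^1(P^1)^{-1}B^1=-R_1$. So that block is invertible exactly when the
value of $R_1$ is, and then the last diagonal block of its inverse is
$-R_1^{-1}$. This gives part 1. It also gives part 2, because an
invertible block triangular matrix over $\KK$ has invertible diagonal
blocks.
\end{proof}

\begin{lemma}\label{lem:exist}
If $\ul Y\in dom_s(R)$, then $R$ has a controllable and observable FM
realization centred at $\ul Y$.
\end{lemma}

\begin{proof}
Let $\Sigma_R=(P,B,C,0)$. The matrix $P_0=P(\ul Y)$ is invertible. With
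$G=P_0^{-1}B_0$, the system $(P_0^{-1}P,\,P_0^{-1}(B-PG),\,C,\,CG)$ has
the same domain and values as $\Sigma_R$, and it is an FM realization.

Now let $(\Lambda,B,C,D)$ be an FM realization of $R$ of least dimension
$L$. If it is not controllable, or not observable, then in a suitable
basis $(C,\Lambda,B)$ has the respective form
\[
\Big(\bmat{C^1&*},\bmat{\Lambda^1&*\\0&*},\bmat{B^1\\0}\Big)
\quad\text{or}\quad
\Big(\bmat{C^1&0},\bmat{\Lambda^1&0\\ *&*},\bmat{B^1\\ *}\Big),
\]
with $\Lambda^1$ square of size less than $L$. At a matrix point where
$\Lambda$ is invertible, so is $\Lambda^1$, and
$C\Lambda^{-1}B=C^1(\Lambda^1)^{-1}B^1$. Thus $(\Lambda^1,B^1,C^1,D)$ is a
smaller FM realization of $R$, a contradiction.
\end{proof}

\subsection{Common domains}
Call a set $\Omega$ of matrix points \textbf{admissible} if it is
non-empty and, whenever $\ul W,\ul Z\in\Omega$ have levels $n,m$, it
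contains every point with coordinates
\begin{equation}\label{eq:tri}
\bmat{W_j&H_j\\0&Z_j},\qquad H_j\in\KK^{n\times m},\quad1\le j\le g.
\end{equation}

\begin{lemma}\label{lem:common}
If $R_1$ and $R_2$ are non-degenerate expressions, then
$\Omega(R_1)\cap\Omega(R_2)$ is admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lin}, $\Omega(R_i)$ is the set of matrix points at which
a square pencil $P^i$ is invertible. The value of $P^i$ at \eqref{eq:tri}
is permutation similar to a block triangular matrix with diagonal blocks
$P^i(\ul W)$ and $P^i(\ul Z)$. So we only need to find a common point.

Taking direct sums of copies of points in the two domains, choose
$\ul Z^i\in\Omega(R_i)$ of the same level. Put
$\ul Z(t)=(1-t)\ul Z^1+t\ul Z^2$ and
\[
f(t)=\det P^1(\ul Z(t))\cdot\det P^2(\ul Z(t))\in\KK[t].
\]
The first factor is non-zero at $t=0$ and the second at $t=1$, so
$f\ne0$. Let $J$ be the companion matrix of the monic scalar multiple of
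$tf(t)-1$. Then $f(J)$ is a unit of the commutative ring $\KK[J]$. At
$\ul W=\ul Z^1\otimes(I-J)+\ul Z^2\otimes J$, the value $P^i(\ul W)$ is
obtained from $P^i(\ul Z(t))$ by substituting $J$ for $t$. As a matrix
over $\KK[J]$ it has a determinant dividing $f(J)$, so it is invertible
for $i=1,2$.
\end{proof}

The matrix $J$ serves to include finite fields; cf.\ their treatment in
\cite[Section 2]{KVV12}.

\subsection{Systems with zero output}
The next lemma is the heart of the proof. The system in it need not be
defined at the centre.

\begin{lemma}\label{lem:key}
Let $\Sigma=(P,B,C,D)$ be a system of dimension $L$ that is defined and
equal to zero on an admissible set $\Omega$. Then there are subspaces
$\cE,\cF\subseteq\KK^L$ and a matrix $G\in\KK^{L\times s}$ such that:
\begin{enumerate}
\item[(a)] $P_j\cE\subseteq\cF$ and $\Ima(B_j-P_jG)\subseteq\cF$ for
$0\le j\le g$;
\item[(b)] $C\cE=\{0\}$ and $D+CG=0$;
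\item[(c)] $P(\ul W)(\cE\otimes\KK^n)=\cF\otimes\KK^n$ for every
$\ul W\in\Omega$ of level $n$. In particular, $\dim\cE=\dim\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\bmat{P&-B}$. A \emph{solution} at a point $\ul Z\in\Omega$ of
level $m$ is a vector
$\eta=\sum_{q=1}^m\eta_q\otimes e_q\in(\KK^L\oplus\KK^s)\otimes\KK^m$ with
$M(\ul Z)\eta=0$, that is,
\begin{equation}\label{eq:sol}
M_0\eta_p+\sum_{j=1}^g\sum_{q=1}^m(Z_j)_{pq}M_j\eta_q=0,\qquad1\le p\le m.
\end{equation}
Let $\cV\subseteq\KK^L\oplus\KK^s$ be the span of the components $\eta_q$
of all solutions at all points of $\Omega$, and define
\[
\cE=\{\xi\in\KK^L:(\xi,0)\in\cV\},\qquad\cF=\sum_{j=1}^gM_j\cV.
\]

$\bullet$ The solutions at $\ul Z$ are the pairs
$\big(P(\ul Z)^{-1}B(\ul Z)u,\,u\big)$ with $u\in\KK^s\otimes\KK^m$
arbitrary. Hence $\cV$ projects onto $\KK^s$, and we can choose $G$ with
$(Gv,v)\in\cV$ for all $v\in\KK^s$. Since $\Sigma(\ul Z)u=0$, the matrix
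$\bmat{C&D}$ annihilates $\cV$, which gives (b). By \eqref{eq:sol}, the
inclusion $M_j\cV\subseteq\cF$ also holds for $j=0$, which gives (a).

$\bullet$ By (a), $P(\ul W)$ maps $\cE\otimes\KK^n$ into
$\cF\otimes\KK^n$. The latter space is spanned by the vectors
$M_j\eta_q\otimes w$, where $j\ge1$, $w\in\KK^n$, and $\eta$ is a solution
at some $\ul Z\in\Omega$. Given such a vector, put
\[
\zeta=\sum_{p=1}^n\zeta_p\otimes e_p=P(\ul W)^{-1}(M_j\eta_q\otimes w).
\]
Consider the point \eqref{eq:tri} with $H_j=-we_q^T$ and $H_i=0$ for
$i\ne j$. It lies in $\Omega$, and the vector with components
\[
(\zeta_1,0),\ldots,(\zeta_n,0),\ \eta_1,\ldots,\eta_m
\]
is a solution there. Indeed, the first $n$ equations read
$P(\ul W)\zeta-M_j\eta_q\otimes w=0$, and the last $m$ read
$M(\ul Z)\eta=0$. Hence every $\zeta_p$ lies in $\cE$, which proves (c).
\end{proof}

\subsection{Minimal realizations}

\begin{theorem}[Comparison]\label{thm:compare}
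Let $\cR=(\Lambda,B,C,D)$ be a controllable and observable FM realization
of dimension $L$, and let $\Sigma'=(P',B',C',D')$ be any system, of
dimension $L'$. Suppose that they are both defined and equal on an
admissible set $\Omega$.
\begin{enumerate}
\item[1.] For every stably finite algebra $\cA$ we have
$DOM^{\cA}(\Sigma')\subseteq DOM^{\cA}(\cR)$, and the two values agree on
$DOM^{\cA}(\Sigma')$.
\item[2.] $L\le L'$. If $L=L'$ and $\Sigma'$ is an FM realization centred
at $\ul Y$, then there is a unique similarity from $\cR$ to $\Sigma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cE,\cF,G$ be given by Lemma \ref{lem:key} for the difference system
\[
\wh P=\bmat{\Lambda&0\\0&P'},\quad\wh B=\bmat{B\\B'},\quad
\wh C=\bmat{C&-C'},\quad\wh D=D-D'.
\]
Let $\pi,\pi'$ be the projections of $\KK^L\oplus\KK^{L'}$ onto its
summands. We claim that
\begin{equation}\label{eq:claim}
\pi\cE=\pi\cF=\KK^L\quad\text{and}\quad\pi'\text{ is injective on }\cE.
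\end{equation}

$\bullet$ \textbf{Proof of the claim.} Identify $\KK^L$ with the first
summand, and consider the two pairs
\[
(\cE_1,\cF_1)=(\pi\cE,\pi\cF),\qquad
(\cE_2,\cF_2)=(\cE\cap\KK^L,\cF\cap\KK^L).
\]
Take $\ul W\in\Omega$, of level $n$. Since $\wh P(\ul W)$ is invertible
and block diagonal, (c) shows that $\Lambda(\ul W)$ maps
$\cE_i\otimes\KK^n$ bijectively onto $\cF_i\otimes\KK^n$. So
$\dim\cE_i=\dim\cF_i$. By (a), each of the coefficients
$I_L,-A_1,\ldots,-A_g$ of $\Lambda$ maps $\cE_i$ into $\cF_i$. Therefore
$\cE_i=\cF_i$, and this subspace is invariant.

Again by (a), $\cF_1$ contains the ranges of $\pi G$ and of
$B_j+A_j\pi G$ for $j\ge1$, hence those of all $B_j$. Controllability
gives $\cF_1=\KK^L$. By (b), $\cE_2\subseteq\ker C$, and observability
gives $\cE_2=\{0\}$. This proves \eqref{eq:claim}.

$\bullet$ \textbf{Part 1.} Let $U$ and $U'$ be matrices whose columns are
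bases of $\cE$ and $\cF$. By (a) there are pencils $Q,N$ with
\[
\wh PU=U'Q,\qquad\wh B-\wh PG=U'N,
\]
and $Q$ is square by (c). Projecting the first identity gives
\begin{equation}\label{eq:inter}
P'\cdot\pi'U=\pi'U'\cdot Q,\qquad\Lambda\cdot\pi U=\pi U'\cdot Q.
\end{equation}
By \eqref{eq:claim}, $\pi'U$ has a left inverse and $\pi U'$ has a right
inverse over $\KK$. Now evaluate all pencils at a point of
$DOM^{\cA}(\Sigma')$. As $P'$ is invertible there, the first identity in
\eqref{eq:inter} shows that $Q$ is left invertible, hence invertible. The
second then shows that $\Lambda$ is right invertible, hence invertible.
Finally $\wh P^{-1}U'=UQ^{-1}$, so by (b) the difference of the two values
is
\[
\wh D+\wh C\wh P^{-1}\wh B=(\wh D+\wh CG)+\wh CUQ^{-1}N=0.
\]

$\bullet$ \textbf{Part 2.} By \eqref{eq:claim}, $L\le\dim\cE\le L'$. If
$L=L'$, both projections are bijective on $\cE$, so
$\cE=\{(\xi,T\xi):\xi\in\KK^L\}$ for an invertible $T$. If moreover
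$\Sigma'$ is an FM realization, then $\wh P_0=I$ and $\wh B_0=0$, so the
case $j=0$ of (a) gives $\cE=\cF\supseteq\Ima G$. The rest of (a) and (b)
now says that
\[
(A_j\oplus A_j')\cE\subseteq\cE,\qquad\Ima\wh B_j\subseteq\cE,\qquad
\wh C\cE=\{0\},\qquad\wh D=0,
\]
which means that $T$ is a similarity. If $T'$ is another one, then
$\ker(T-T')$ is invariant and contains every $\Ima B_j$, so $T=T'$ by
controllability.
\end{proof}

\section{Realizations of NC Rational Functions}\label{sec:fun}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $R_0\in\fR$ with $\ul Y\in dom_s(R_0)$. By Lemma \ref{lem:exist},
$R_0$ has a controllable and observable FM realization $\cR$ centred at
$\ul Y$. Let $L$ be its dimension.

$\bullet$ Let $R\in\fR$ be arbitrary. On the set
$\Omega(R_0)\cap\Omega(R)$, which is admissible by Lemma \ref{lem:common},
we have $\cR=R_0=R=\Sigma_R$. By Lemma \ref{lem:lin} and part 1 of Theorem
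\ref{thm:compare}, for every stably finite algebra $\cA$,
\begin{equation}\label{eq:all}
\ul\fA\in dom^{\cA^{\sts}}(R)\ \Longrightarrow\
\ul\fA\in DOM^{\cA}(\cR)\ \text{ and }\
\cR^{\cA}(\ul\fA)=R^{\cA^{\sts}}(\ul\fA).
\end{equation}
Taking $\cA=\KK^{\mtm}$ gives part 1. Part 2 is part 1 at the tuple
$I_s\otimes\ul X$, and part 3 is \eqref{eq:all} at the point
$I_s\otimes\ul\fa$.

$\bullet$ Let $\cR'$, of dimension $L'$, be as in part 4; in either case
it is a realization of some $R\in\fR$. By part 1, $\cR$ and $\cR'$ agree
on $\Omega(R)$, which is admissible by Lemma \ref{lem:common} with
$R_1=R_2=R$. So part 2 of Theorem \ref{thm:compare} gives $L\le L'$. Since
$\cR$ itself is a realization of $\fR$, it follows that $\cR'$ is minimal
if and only if $L'=L$. In that case the same theorem gives a unique
similarity from $\cR$ to $\cR'$. If $\cR'$ is similar to $\cR$, then it is
controllable and observable and satisfies parts 1--3. If $\cR'$ is
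controllable and observable, then exchanging the roles of $\cR$ and $\cR'$
gives $L'\le L$, so $\cR'$ is minimal.
\end{proof}

As in \cite[Theorem 2.19]{PV1}, we recover Cohn's theorem. It shows that
the value $R^{\cA}(\ul\fa)$ in part 3 depends only on $\fR$, so that it
may be written $\fR^{\cA}(\ul\fa)$.

\begin{cor}[Cohn's Theorem]
Equivalent non-degenerate expressions $R_1,R_2$ agree on
$dom^{\cA}(R_1)\cap dom^{\cA}(R_2)$ for every stably finite algebra $\cA$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to their class, at any centre in its domain.
Both $I_s\otimes R_1^{\cA}(\ul\fa)$ and $I_s\otimes R_2^{\cA}(\ul\fa)$
equal $\cR^{\cA}(I_s\otimes\ul\fa)$.
\end{proof}

\begin{remark}
Stable finiteness was used only in the two deductions from
\eqref{eq:inter}. It is well known that it cannot be dropped: the
expression $x_2(x_1x_2)^{-1}x_1$ is equivalent to $1$, but if
$\fa_1\fa_2=1\ne\fa_2\fa_1$, then its value at $(\fa_1,\fa_2)$ is
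$\fa_2\fa_1$.
\end{remark}

\begin{remark}
An FM realization centred at another point of $dom_s(\fR)$ is still a
system in the coordinates around $\ul Y$. Part 2 of Theorem
\ref{thm:compare} therefore shows, by symmetry, that the minimal dimension
is the same for all centres in $dom_s(\fR)$. This fact is a step of the
proof in \cite{PV1} (see Theorem 2.21 there); here it is a consequence.
\end{remark}

\end{document}
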